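\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\pp}{\mathfrak{p}}
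\newcommand{\wt}{\widetilde}
\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}

\title[Syzygies of the invariants of a vector and a covector]{Relations and syzygies for modular invariants of a vector and a covector: a proof of a conjecture of Chen and Wehlau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space of dimension $n\geq2$ over $\F_q$. For every group $G$ between $\SL(V)$ and $\GL(V)$ we determine minimal generators of $\F_q[V\oplus V^*]^G$, minimal relations among them, the Hilbert series and all the Betti numbers. The case $G=\GL(V)$ proves a conjecture of Chen and Wehlau \cite[Conjecture 16]{CW} for all $n$ and $q$. A reduction theorem for parabolic subgroups then gives generating invariants for every subgroup of $\GL(V)$ of index prime to $q$.
\end{abstract}

\maketitle

\subsection{Introduction}

Let $\F=\F_q$ have characteristic $p$, and let $V$ be an $\F$-vector space of dimension $n\geq 2$. Choose dual bases $x_1,\dots,x_n$ of $V^*$ and $y_1,\dots,y_n$ of $V$. The group $\GL(V)$ acts on
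$$\PP:=\F[V\oplus V^*]=\F[x_1,\dots,x_n,y_1,\dots,y_n]$$
and preserves the bigrading by degree in the $x_k$ and in the $y_k$. It fixes the Dickson invariants $c_0,\dots,c_{n-1}$ of the $x_k$, the Dickson invariants $c_0^*,\dots,c_{n-1}^*$ of the $y_k$, and the elements
$$u_j:=\sum_{k=1}^n x_k^{q^j}y_k,\qquad u_{-j}:=\sum_{k=1}^n x_ky_k^{q^j}\qquad(j\geq0).$$
Write $\uu=(u_{1-n},\dots,u_{n-1})$. Confirming a conjecture of Bonnaf\'e and Kemper \cite{BK}, Chen and Wehlau \cite[Theorem 1]{CW} showed that the $c_i$, the $c_i^*$ and $\uu$ generate $\PP^{\GL(V)}$, and that this ring is Gorenstein without being a complete intersection.

Let $S$ be the bigraded polynomial ring on corresponding variables $C_i$, $C_i^*$ and $\UU=(U_{1-n},\dots,U_{n-1})$. Let $S_+$ be the ideal generated by the variables, and let $K$ be the kernel of $S\to\PP^{\GL(V)}$. With $C_n=C_n^*=1$, the ideal $K$ contains
$$T_j:=\sum_{i=0}^n(-1)^iC_iU_{i-j}^{q^{\min(i,j)}},\qquad T_j^*:=\sum_{i=0}^n(-1)^iC_i^*U_{j-i}^{q^{\min(i,j)}}\qquad(0<j<n).$$
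The first part of our first theorem contains \cite[Conjecture 16]{CW}. The second part gives the rank of every module in the minimal free resolution.

\begin{thm}\label{mt}
Let $n\geq2$ and let $q$ be any prime power.
\begin{enumerate}
\item For all $i,j\geq0$ with $i+j\leq n-1$ there is a bihomogeneous $T_{i,j}\in K$ with $T_{i,j}\equiv C_iC_j^*$ modulo $(\UU)$. For any choice of these $\binom{n+1}2$ elements, they and the $2(n-1)$ elements $T_j,T_j^*$ minimally generate $K$. If $q\geq3$, then $T_{i,j}\equiv C_iC_j^*$ modulo $S_+^3$.
\item The Betti numbers $\beta_k=\dim\Tor_k^S(\PP^{\GL(V)},\F)$ are the coefficients of
$$\mathcal B_n(\lambda):=\frac{1+\lambda}{4\lambda}\Big[(1-\lambda)^2(1+\lambda^2)^{n-1}-(1+\lambda)^{2n-2}\big(1-(2n+4)\lambda+\lambda^2\big)\Big].$$
\end{enumerate}
\end{thm}

For example, the Betti numbers are $1,5,5,1$ when $n=2$ and $1,10,21,21,10,1$ when $n=3$.

The same method treats every group containing $\SL(V)$. Here new generators are needed: Bonnaf\'e and Kemper \cite[Section 3]{BK} observed that the invariants of $\SL_2(\F_3)$ are not generated by the $u_j$ together with invariants of $V$ and of $V^*$. The invariants $z_{j,s}$ below are defined in Section~\ref{gens}.

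\begin{thm}\label{sl}
Let $n\geq2$, let $\SL(V)\leq G\leq\GL(V)$, and put $m=[\GL(V):G]$.
\begin{enumerate}
\item The ring $\PP^G$ is minimally generated by $(n-1)(m+3)+3$ elements, namely $\uu$ and the $z_{j,s}$.
\item The ideal of relations is minimally generated by $(n-1)(m+1)+\binom{(n-1)m+2}{2}$ elements. These are one relation of bidegree $\deg z_{j,s}+(q^j,q^{n-j})$ for each $0<j<n$ and $0\leq s\leq m$, and one relation congruent modulo $(\UU)$ to each quadric in \eqref{quadrics}.
\item The bigraded Hilbert series of $\PP^G$ is given by \eqref{hilb}, and its Betti numbers by \eqref{betti}. The Betti numbers depend only on $n$ and $m$.
\end{enumerate}
\end{thm}

In Section~\ref{parabolic} we deduce generators for every group that contains a Sylow $p$-subgroup of $\GL(V)$, and the Betti numbers for every parabolic subgroup.

\begin{rem}
(1) Chen \cite{Ch2} proved the conjecture for $n=2$. Earlier, in \cite{Ch1}, he found module bases and Hilbert series for $\SL_2(\F_q)$ and $\GL_2(\F_q)$; for $\SL_2(\F_p)$ see also \cite{CSW}. For general $n$, the unitriangular and Borel groups are treated in \cite{BK}, and invariant fields of arbitrary subgroups in \cite{HZ}.

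(2) As in \cite{CW}, we descend from the unitriangular group by a Reynolds operator, but we apply it to Koszul homology. We do not use the theorem of \cite{CW}, so we obtain new proofs of its statements on generators and on complete intersections.

(3) As in the conjecture, the $T_{i,j}$ are specified by their quadratic terms $C_iC_j^*$. We do not give closed formulas for their other terms.
\end{rem}

\subsection{Dickson invariants, Mui invariants and the generators}\label{gens}

Put $W_k=\langle x_1,\dots,x_k\rangle$. Its annihilator is $W_k^\perp=\langle y_{k+1},\dots,y_n\rangle$. Let $B\leq\GL(V)$ be the stabilizer of the flag $(W_k)$, and let $U\leq B$ be the unitriangular group. Define
$$P_k(X):=\prod_{x\in W_k}(X-x),\qquad Q_k(X):=\prod_{y\in W_{n-k}^\perp}(X-y),$$
$$f_k:=P_{k-1}(x_k),\quad g_k:=Q_{n-k}(y_k),\quad \delta_j:=f_{j+1}\cdots f_n,\quad\gamma_j:=g_1\cdots g_j.$$
The involution $*$ exchanging $x_k$ and $y_{n+1-k}$ exchanges $P_k$ and $Q_k$, $f_k$ and $g_{n+1-k}$, $\delta_j$ and $\gamma_{n-j}$, and $u_j$ and $u_{-j}$.

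We use the following classical facts and their images under $*$; see \cite{Di,Mu,Wi}. We have $P_0=X$ and
\begin{equation}\label{rec}
P_k=P_{k-1}^q-f_k^{q-1}P_{k-1},\qquad P_n=\sum_{i=0}^n(-1)^{n-i}c_iX^{q^i}\quad(c_n=1).
\end{equation}
The Mui invariants $f_1,\dots,f_n$ generate $\F[V]^U$. A linear substitution of the $x_k$ multiplies $\delta_0$ by its determinant, $c_0=\delta_0^{q-1}$, and $\F[V]^{\SL(V)}=\F[\delta_0,c_1,\dots,c_{n-1}]$.

Until Section~\ref{parabolic} we fix $G$ and $m$ as in Theorem~\ref{sl}. With $e=(q-1)/m$ we have $G=\{\sigma\mid\det(\sigma)^e=1\}$. Define $z_{0,0}:=\delta_0^e$ and $z_{n,1}:=\gamma_n^e$, and for $0<j<n$ define
$$z_{j,0}:=c_j,\qquad z_{j,m}:=c_{n-j}^*,\qquad z_{j,s}:=\Tr_{B\cap G}^G\big(\delta_j^{e(m-s)}\gamma_j^{es}\big)\quad(0<s<m).$$
Here $\Tr_{B\cap G}^G(h)=\sum_{\sigma\in G/(B\cap G)}\sigma h$. The trace is defined because an element of $B$ multiplies $\delta_j^{e(m-s)}\gamma_j^{es}$ by a power of $\det^e$. For $0<j<n$ and $0\leq s\leq m$,
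$$\deg z_{j,s}=\Big(\tfrac{m-s}m(q^n-q^j),\ \tfrac sm(q^n-q^{n-j})\Big).$$

Let $\zz$ be the list of all these invariants. From now on $S$ is the polynomial ring on $\UU$ and on variables $Z_{j,s}$ corresponding to $\zz$, and $K$ is the kernel of $S\to\PP^G$. For $m=1$ this agrees with the introduction. Put $m_0=m_n=1$ and $m_j=m$ for $0<j<n$. The quadrics in Theorem~\ref{sl} are
\begin{equation}\label{quadrics}
\begin{aligned}
&Z_{i,s}Z_{j,t+1}&&(0\leq i<j\leq n,\ \ 0\leq s<m_i,\ \ 0\leq t<m_j),\\
&Z_{j,s}Z_{j,t+1}-Z_{j,s+1}Z_{j,t}&&(0<j<n,\ \ 0\leq s<t<m).
\end{aligned}
\end{equation}
They are linearly independent, and there are $\binom{m_0+\dots+m_n}{2}=\binom{(n-1)m+2}2$ of them.

\subsection{Bonnaf\'e-Kemper's Theorem and Koszul homology}

Put $\wt R:=\PP^U$ and $\F[f,g]:=\F[f_1,\dots,f_n,g_1,\dots,g_n]$. By \cite[Theorem 2.4]{BK},
\begin{equation}\label{BKt}
\wt R=\F[f,g][\uu].
\end{equation}
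Let $\wt S:=\F[f,g][\UU]$, and let $\wt K$ be the kernel of $\wt S\to\wt R$. We first put the relations of \cite{BK} in a symmetric form. For $P=\sum a_iX^{q^i}$ and $Q=\sum b_jX^{q^j}$ set
$$\langle P,Q\rangle:=\sum_{i,j}a_ib_jU_{i-j}^{q^{\min(i,j)}}.$$
We use this only when all terms have $|i-j|<n$. Note that $\langle P^q,Q^q\rangle=\langle P,Q\rangle^q$. Substituting $\uu$ for $\UU$ turns $\langle P,Q\rangle$ into $\sum_kP(x_k)Q(y_k)$. Hence $\langle P_k,Q_l\rangle\in\wt K$ for $k+l\geq n$, and $\wt K$ contains
$$\rho_k:=\langle P_{k-1},Q_{n-k}\rangle-f_kg_k\quad(1\leq k\leq n),\qquad\theta_j:=\langle P_j,Q_{n-j}\rangle\quad(0<j<n).$$

\begin{lem}\label{ci}
The $\rho_k$ and $\theta_j$ form a regular sequence that generates $\wt K$.
\end{lem}

\begin{proof}
Modulo all $f_i$ and $g_i$, these elements become the powers $U_{k-l}^{q^{\min(k,l)}}$ with $0\leq k,l<n$ and $k+l\in\{n-1,n\}$. Each variable in $\UU$ occurs exactly once, so the sequence is regular. The numbers $\min(k,l)$ add up to $\binom n2$. So $\wt S/(\rho,\theta)$ is generated over $\F[f,g]$ by $q^{\binom n2}=|U|$ elements. It maps onto $\wt R$, which has rank $|U|$ over $\F[f,g]=\PP^{U\times U}$. The map is therefore bijective.
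\end{proof}

We write $H_*(\uu;-)$ for Koszul homology. A relation $r=\sum a_kU_k$ gives a Koszul $1$-cycle with coefficients $a_k$. Its class $[r]$ depends only on $r$, since $\UU$ is a regular sequence, and it is zero if $r\in(\UU)\wt K$.

\begin{prop}\label{formal}
We have $\wt A:=\wt R/(\uu)=\F[f,g]/(f_1g_1,\dots,f_ng_n)$. The algebra $\wt\HH:=H_*(\uu;\wt R)$ is the exterior algebra of the free $\wt A$-module with basis $[\theta_1],\dots,[\theta_{n-1}]$. Moreover, the Koszul complex of $\uu$ on $\wt R$ is connected to $\wt\HH$, with zero differential, by bigraded $\F[f,g]$-linear quasi-isomorphisms.
\end{prop}

\begin{proof}
Consider the Koszul complex of $(\UU,\rho,\theta)$ on $\wt S$. Since $(\rho,\theta)$ is regular, it maps quasi-isomorphically to the Koszul complex of $\uu$ on $\wt R$. Since $\UU$ is regular, it also maps quasi-isomorphically to the Koszul complex of $(-f_1g_1,\dots,-f_ng_n,0,\dots,0)$ on $\F[f,g]$. The $f_kg_k$ are a regular sequence, so the latter complex maps quasi-isomorphically to an exterior algebra over $\wt A$ on $n-1$ generators. All these are maps of differential graded $\F[f,g]$-algebras.

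Write $\theta_j=\sum a_kU_k$, and let $\epsilon_r$ denote the Koszul generator with boundary $r$. The cycle $\sum a_k\epsilon_{U_k}-\epsilon_{\theta_j}$ represents $[\theta_j]$ on one side and minus the $j$th exterior generator on the other.
\end{proof}

\subsection{The Reynolds operator and a sketch of the proof}

Put
$$R:=\PP^G,\qquad A:=R/(\uu),\qquad\HH:=H_*(\uu;R).$$
The index $[G:U]$ is prime to $p$, so the Reynolds operator makes $R$ a bigraded $R$-module direct summand of $\wt R$. Thus $A\subseteq\wt A$, and $\HH$ is both a subalgebra and an $A$-module direct summand of $\wt\HH$. The ring $\wt A$ is finite over $A$ and Cohen-Macaulay of dimension $n$. By Proposition~\ref{formal}, every nonzero $\HH_k$ is therefore a Cohen-Macaulay $A$-module of dimension $n$.

The proof has four steps.
\begin{enumerate}
\item Compute $A$ by restriction to $n+1$ linear subspaces on which $\uu$ vanishes.
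\item Restrict the classes of $T_j$ and $T_j^*$ to these subspaces.
\item Identify $\HH$ with a direct sum of $2^{n-1}$ ideals of $A$.
\item Show that the syzygies of these ideals add up, without cancellation, to the syzygies of $R$, and count them.
\end{enumerate}

\subsection{The ring $A$}

For $E\subseteq\{1,\dots,n\}$ let $L_E$ be the linear subspace defined by $x_k=0$ for $k\in E$ and $y_k=0$ for $k\notin E$. Restriction to $L_E$ means setting these variables equal to zero; it kills $\uu$. Put $L_i:=L_{\{1,\dots,i\}}$ for $0\leq i\leq n$. Its ideal is $(W_i,W_i^\perp)$.

On $L_E$ we have $f_k=0$ for $k\in E$ and $g_k=0$ for $k\notin E$, and the remaining $f_k,g_k$ are algebraically independent. So the $L_E$ correspond to the minimal primes of the reduced ring $\wt A$, and $\wt A$ embeds in $\prod_E\F[L_E]$. Each $L_E$ is a translate of $L_{|E|}$ under $\SL(V)$. Writing $A_i$ for the image of $A$ in $\F[L_i]$, we conclude that
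$$A\hookrightarrow A_0\times\dots\times A_n.$$

\begin{lem}\label{restrict}
\textup{(a)} Among the $z_{j,s}$ with $j\neq i$, those that are nonzero on $L_i$ are the $c_{n-j}^*$ with $0<j<i$ and the $c_j$ with $i<j<n$. If $0<i<n$, then $z_{i,s}=\delta_i^{e(m-s)}\gamma_i^{es}$ on $L_i$ for $0\leq s\leq m$.

\textup{(b)} We have
$$A_i=\F[c_{n-j}^*\mid0<j<i]\otimes Y_i\otimes\F[c_j\mid i<j<n].$$
The outer factors are polynomial rings, $Y_0=\F[\delta_0^e]$, $Y_n=\F[\gamma_n^e]$, and otherwise $Y_i$ is the $m$th Veronese subring of the polynomial ring $\F[\delta_i^e,\gamma_i^e]$.
\end{lem}

\begin{proof}
On $L_i$, for $k\geq i$, the polynomial $P_k$ is the $q^i$th power of the analogous polynomial for $\langle x_{i+1},\dots,x_k\rangle$. So $c_j=0$ for $j<i$, while $c_i,\dots,c_{n-1}$ and $f_{i+1},\dots,f_n$ are the Dickson and Mui invariants of $x_{i+1}^{q^i},\dots,x_n^{q^i}$. In particular $c_i=\delta_i^{q-1}$. The dual statements hold for the $y_k$. This proves (a) for all generators except the traces.

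Let $\sigma$ stabilize $W_i$, with determinant $a$ on $W_i$ and $b$ on $W_n/W_i$. On $L_i$ it multiplies $\delta_i$ by $b$ and $\gamma_i$ by $a^{-1}$, and it lies in $G$ exactly when $(ab)^e=1$. So for $0<i<n$ the restriction of $\delta_i^k\gamma_i^l$ is fixed by all such $\sigma\in G$ if and only if
\begin{equation}\label{cong}
e\mid k\quad\text{and}\quad(q-1)\mid k+l.
\end{equation}

Now let $h=\delta_j^{e(m-s)}\gamma_j^{es}$ with $0<j<n$ and $0<s<m$. Up to scalars, the prime factors of $h$ are the linear forms in the $x_k$ outside $W_j$ and the linear forms in the $y_k$ outside $W_j^\perp$. So $\sigma h$ is nonzero on $L_i$ only if $W_i\subseteq\sigma W_j$ and $W_i^\perp\subseteq\sigma W_j^\perp$, that is, only if $i=j$ and $\sigma$ stabilizes $W_j$. By \eqref{cong}, each such term of the trace restricts to $h$. The number of these terms is the number of complete flags through $W_j$, which is $1$ modulo $p$. This proves (a).

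By \eqref{BKt}, $A_i$ lies in $\F[x_{i+1}^{q^i},\dots,x_n^{q^i},y_1^{q^{n-i}},\dots,y_i^{q^{n-i}}]$, and it is fixed by the block diagonal group $G\cap(\GL_i\times\GL_{n-i})$. By Dickson's theorem for $\SL_i\times\SL_{n-i}$ and the determinant calculation above, the invariants of this group form the ring displayed in (b). The opposite inclusion follows from (a).
\end{proof}

For $1\leq i\leq n$ let $A_i'$ be the image of $A$ in $\F[L_{i-1}\cap L_i]$. It is generated by the $c_{n-j}^*$ with $0<j<i$ and the $c_j$ with $i\leq j<n$. These restrict to powers of the Dickson invariants of the surviving variables, so they are algebraically independent. Hence the kernel of $A_i\to A_i'$ is generated by the $z_{i,s}$ with $s>0$.

\begin{prop}\label{glue}
The ring $A$ consists of all $(\alpha_0,\dots,\alpha_n)\in\prod A_i$ such that $\alpha_{i-1}$ and $\alpha_i$ agree in $A_i'$ for $1\leq i\leq n$. It is generated by $\zz$, and $R=\F[\zz,\uu]$.
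\end{prop}

\begin{proof}
Every element of $A$ gives such a tuple. Conversely, take such a tuple, with first nonzero entry $\alpha_i$. By Lemma~\ref{restrict}, $\alpha_i$ is the restriction of a polynomial in $\zz$. If $i>0$, then $\alpha_i$ vanishes in $A_i'$. We may then choose the polynomial in the ideal generated by the $z_{i,s}$ with $s>0$, so that it vanishes on $L_0,\dots,L_{i-1}$. Subtracting it and repeating, we express the tuple as a polynomial in $\zz$. The last assertion follows by induction on the degree.
\end{proof}

Give $z_{j,s}$ the \emph{multidegree} equal to the $j$th unit vector of $\N^{n+1}$, where $0\leq j\leq n$. This grades the $A_i$ and $A_i'$ compatibly, so it grades $A$. For $0<j<n$ and $J\subseteq\{1,\dots,n-1\}$ put
$$I_j:=(z_{j,0},\dots,z_{j,m})\subseteq A,\qquad I_J:=\prod_{j\in J}I_j,\qquad I_\emptyset:=A.$$
The ideal $I_J$ is the sum of the components of $A$ whose multidegree $(a_0,\dots,a_n)$ has $a_j>0$ for all $j\in J$. In particular $I_J=\bigcap_{j\in J}I_j$.

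\subsection{The classes of the relations $T_j$ and $T_j^*$}

For $0<j<n$ define
$$t_j:=(-1)^j[T_{n-j}],\qquad t_j^*:=(-1)^{n-j}[T_j^*]\qquad\text{in }\HH_1.$$
We restrict an element of $\wt\HH$ to $L_i$ by restricting its coefficients with respect to the products of the $[\theta_j]$.

\begin{lem}\label{classes}
On every $L_i$ we have $t_j=\delta_j^{q-1}[\theta_j]$ and $t_j^*=\gamma_j^{q-1}[\theta_j]$.
\end{lem}

\begin{proof}
Put $Q=Q_{n-j-1}$ and $w=\langle P_j,Q\rangle$. By \eqref{rec} we have $P_{j+1}=P_j^q-f_{j+1}^{q-1}P_j$ and $Q^q=Q_{n-j}+g_{j+1}^{q-1}Q$. Hence
$$\langle P_{j+1},Q^q\rangle=w\big(w^{q-1}-(f_{j+1}g_{j+1})^{q-1}\big)-f_{j+1}^{q-1}\theta_j.$$
The first term is a multiple of $w\rho_{j+1}$, so it lies in $(\UU)\wt K$. For $j+1<k\leq n$,
$$\langle P_k,Q^q\rangle=\langle P_{k-1},Q\rangle^q-f_k^{q-1}\langle P_{k-1},Q^q\rangle.$$
Again the first term lies in $(\UU)\wt K$, because $\langle P_{k-1},Q\rangle\in\wt K\cap(\UU)$. It follows that
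$$[\langle P_n,Q_{n-j-1}^q\rangle]=(-1)^{n-j}\delta_j^{q-1}[\theta_j]\qquad(0<j<n).$$

Now expand
\begin{equation}\label{expand}
X^{q^{n-j-1}}=Q_{n-j-1}+\sum_{j<l<n}b_lQ_{n-l-1},\qquad b_l\in\F[g_1,\dots,g_n].
\end{equation}
The image of $T_{n-j}$ in $\wt S$ is $(-1)^n\langle P_n,X^{q^{n-j}}\rangle$. Raising \eqref{expand} to the $q$th power, we obtain
$$t_j=\delta_j^{q-1}[\theta_j]+\sum_{j<l<n}(-1)^{l-j}b_l^q\delta_l^{q-1}[\theta_l].$$
Restrict to $L_i$. If $l<i$, then $\delta_l=0$. Also $Q_k=X^{q^k}$ for $k<n-i$, and $X^{q^{n-i}}$ divides $Q_k$ for $k\geq n-i$. So if $l\geq i$, comparing the coefficients of $X^{q^{n-l-1}}$ in \eqref{expand} gives $b_l=0$. This proves the first formula. The second follows by applying $*$, which exchanges $L_i$ and $L_{n-i}$, $\theta_j$ and $\theta_{n-j}$, and $t_j$ and $t_{n-j}^*$.
\end{proof}

\subsection{The Koszul homology of $R$}

The minimal primes of the reduced ring $A$ are the kernels $\pp_i$ of the maps $A\to A_i$. Indeed, they are distinct by Lemma~\ref{restrict}, and each $A_i$ has dimension $n$. So the total ring of fractions of $A$ is $\KK=\prod\KK_i$, where $\KK_i$ is the fraction field of $A_i$. Since $\HH$ is Cohen-Macaulay of dimension $n$, it embeds in $\HH\otimes_A\KK=\prod_i\HH_{\pp_i}$.

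Let $\LL_i$ be the fraction field of the image of $\wt A$ in $\F[L_i]$.

\begin{lem}\label{etale}
Restriction to $L_i$ identifies $\HH_{\pp_i}\otimes_{\KK_i}\LL_i$ with the exterior algebra over $\LL_i$ on $[\theta_1],\dots,[\theta_{n-1}]$.
\end{lem}

\begin{proof}
We use a standard fact \cite[Expos\'e V, Proposition 2.2]{SGA}: if a subgroup $U$ of $G$ contains the inertia group of a prime $\mathfrak P$ of $\PP$, then $\PP^G\to\PP^U$ is \'etale at $\mathfrak P\cap\PP^U$.

Take $\mathfrak P=(W_i,W_i^\perp)$. An element of its inertia group acts trivially on $W_n/W_i$ and on $V/W_i^\perp\cong W_i^*$, so it is unitriangular. Thus $R\to\wt R$ is flat at $\mathfrak P\cap\wt R$. Koszul homology commutes with flat base change, and the corresponding localizations of $A$ and $\wt A$ are $\KK_i$ and $\LL_i$. Now apply Proposition~\ref{formal}.
\end{proof}

Define $\eta_j\in\HH_1\otimes_A\KK$ by taking its $i$th component to be $t_j/c_j$ if $i\leq j$, and $t_j^*/c_{n-j}^*$ if $i\geq j$. For $i=j$ both expressions restrict to $[\theta_j]$, so they agree. By Lemmas~\ref{classes} and~\ref{etale}, the $i$th component of $t_j$ is zero for $i>j$, and that of $t_j^*$ is zero for $i<j$. Hence
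$$t_j=c_j\eta_j,\qquad t_j^*=c_{n-j}^*\eta_j,\qquad\deg\eta_j=(q^j,q^{n-j}).$$
For $J\subseteq\{1,\dots,n-1\}$ let $\eta_J$ and $[\theta]_J$ be the products over $j\in J$, taken in increasing order. On $L_i$ we have $\eta_J=(\nu_i/\mu_i)[\theta]_J$, where
$$\mu_i:=\prod_{j\in J,\,j<i}c_{n-j}^*\prod_{j\in J,\,j>i}c_j,\qquad\nu_i:=\prod_{j\in J,\,j<i}\gamma_j^{q-1}\prod_{j\in J,\,j>i}\delta_j^{q-1}.$$
Both are nonzero on $L_i$. By Lemma~\ref{etale}, the $\eta_J$ form a $\KK$-basis of $\HH\otimes_A\KK$.

\begin{prop}\label{koszul}
For all $k$ we have $\HH_k=\bigoplus_{|J|=k}I_J\,\eta_J$.
\end{prop}

\begin{proof}
\textsc{Claim 1}: $I_J\eta_J\subseteq\HH$.

Since $\HH$ is an algebra, it suffices to show that $M:=(\HH_1+I_j\eta_j)/\HH_1$ is zero. This module is generated by the $z_{j,s}\eta_j$ with $0<s<m$. It is killed by $c_j$ and $c_{n-j}^*$. It is also killed by $\pp_j$, because these $z_{j,s}$ vanish on $L_i$ for $i\neq j$. So $\dim M\leq n-2$. As $\HH_1$ is Cohen-Macaulay of dimension $n$, we get $\operatorname{Ext}_A^1(M,\HH_1)=0$; see \cite[1.2.10 and 2.1.2]{BH}. Thus $M$ is isomorphic to a submodule of $\HH_1\otimes_A\KK$. Every nonzero finitely generated submodule of the latter has dimension $n$, so $M=0$.

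For the opposite inclusion, take an element of $\HH$ and fix $J$. Let $\alpha=(\alpha_i)\in\KK$ be its coefficient of $\eta_J$, and let $\beta\in\wt A$ be its coefficient of $[\theta]_J$ in $\wt\HH$. Then
\begin{equation}\label{compare}
\alpha_i\nu_i=\beta\mu_i\quad\text{on }L_i.
\end{equation}
We must show that $\alpha\in I_J$.

\textsc{Claim 2}: $\alpha_i\in\mu_iA_i$.

The rational function $\alpha_i/\mu_i\in\KK_i$ is fixed by $\SL_i\times\SL_{n-i}$. So this group permutes, up to scalars, the prime factors of its denominator in $\F[L_i]$. By \eqref{compare} the denominator divides $\nu_i$. Now $\nu_i$ is a monomial in $g_1,\dots,g_{i-1},f_{i+2},\dots,f_n$. Its prime factors therefore lie in $\langle y_1,\dots,y_i\rangle$ or in $\langle x_{i+1},\dots,x_n\rangle$, and none is proportional to $y_i$ or to $x_{i+1}$. The group is transitive on the lines in each of these two spaces, so the denominator is constant. Finally $\KK_i\cap\F[L_i]=A_i$, because $A_i$ is normal and $\F[L_i]$ is integral over it.

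\textsc{Claim 3}: $\alpha\in I_J$.

On $L_{i-1}\cap L_i$ none of $\mu_{i-1},\mu_i,\nu_{i-1},\nu_i$ is zero. There we also have $\delta_i^{q-1}=c_i$ and $\gamma_{i-1}^{q-1}=c_{n-i+1}^*$, so $\nu_{i-1}/\mu_{i-1}=\nu_i/\mu_i$. By \eqref{compare}, $\alpha_{i-1}$ and $\alpha_i$ agree in $A_i'$. Proposition~\ref{glue} gives $\alpha\in A$.

Let $j\in J$, and let $\alpha^\circ$ be the sum of the components of $\alpha$ whose multidegree has $a_j=0$. By Claim 2, $\alpha^\circ$ vanishes in $A_i$ for all $i\neq j$. In particular it vanishes in $A_j'$. The map $A_j\to A_j'$ is injective in multidegrees with $a_j=0$, so $\alpha^\circ$ vanishes in $A_j$ as well. Hence $\alpha\in I_j$ for every $j\in J$.
\end{proof}

\begin{coro}\label{series}
Put $v_j=v^{(q^n-q^j)/m}$ and $w_j=w^{(q^n-q^{n-j})/m}$. Then
\begin{equation}\label{hilb}
\Hilb(R;v,w)=\frac{\displaystyle\sum_{i=0}^n\kappa_i\prod_{0<j<i}\frac{1-v^{q^j}w^{q^n}}{1-w_j^m}\prod_{i<j<n}\frac{1-v^{q^n}w^{q^{n-j}}}{1-v_j^m}}{\displaystyle(1-vw)\prod_{k=1}^{n-1}(1-v^{q^k}w)(1-vw^{q^k})},
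\end{equation}
where $\kappa_0=1/(1-v_0)$, $\kappa_n=w_n/(1-w_n)$, and
$$\kappa_i=\frac{(1-v^{q^i}w^{q^{n-i}})\sum_{s=1}^mv_i^{m-s}w_i^s}{(1-v_i^m)(1-w_i^m)}\qquad(0<i<n).$$
\end{coro}

\begin{proof}
The product of $\Hilb(R)$ and the denominator in \eqref{hilb} is $\sum_k(-1)^k\Hilb(\HH_k)$. By Proposition~\ref{koszul}, this is the Hilbert series of $A$ with the component of multidegree $(a_0,\dots,a_n)$ weighted by
$$\prod_{0<j<n,\ a_j>0}(1-v^{q^j}w^{q^{n-j}}).$$
The proof of Proposition~\ref{glue} filters $A$ with quotients $A_0$ and $\ker(A_i\to A_i')$ for $1\leq i\leq n$. For $0<i<n$, the ideal $(z_{i,1},\dots,z_{i,m})$ of $Y_i$ is free over $\F[c_i,c_{n-i}^*]$ on these $m$ generators. So Lemma~\ref{restrict}(b) shows that the $i$th quotient contributes the $i$th summand.
\end{proof}

\subsection{Syzygies}

Put $\overline S=S/(\UU)$. We first show that no cancellation occurs in passing from $\HH$ to $R$.

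\begin{prop}\label{degenerate}
There are isomorphisms of bigraded vector spaces
$$\Tor_k^S(R,\F)\cong\bigoplus_{J\subseteq\{1,\dots,n-1\}}\Tor_{k-|J|}^{\overline S}(I_J,\F)\,\eta_J.$$
\end{prop}

\begin{proof}
For a finitely generated bigraded $R$-module $M$, the spectral sequence of the double Koszul complex gives, in each bidegree,
\begin{equation}\label{ss}
\dim H_k(\zz,\uu;M)\leq\sum_{a+b=k}\dim H_a\big(\zz;H_b(\uu;M)\big).
\end{equation}
Take $M=\wt R$. By \eqref{BKt} there is a bihomogeneous sequence $\zz'$ in $\F[f,g]$ that is congruent to $\zz$ modulo $(\uu)\wt R$. Replacing $\zz$ by $\zz'$ is an invertible change of the sequence $(\zz,\uu)$, so it does not affect the left side. It does not affect the right side either, since $\uu$ kills $\wt\HH$. Tensoring the quasi-isomorphisms of Proposition~\ref{formal} with the Koszul complex of $\zz'$ on $\F[f,g]$, we see that \eqref{ss} is an equality for $\wt R$.

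Both sides are additive in $M$. So equality also holds for the direct summand $R$, and Proposition~\ref{koszul} finishes the proof.
\end{proof}

We compute the right side with the geometric technique of Kempf, Lascoux and Weyman \cite[Chapter 5]{We}, applied to a reducible curve. Give $(\mathbb P^1)^{n+1}$ the coordinates $(X_j:X_j')$, $0\leq j\leq n$. Let $\Gamma_i$ be the line on which the $j$th coordinate is $(0:1)$ for $j<i$ and $(1:0)$ for $j>i$. Then $\Gamma=\Gamma_0\cup\dots\cup\Gamma_n$ is a chain of lines with $n$ nodes. Write $\OO_j(d)$ for the pullback to $\Gamma$ of $\OO(d)$ from the $j$th factor.

\begin{lem}\label{chain}
The line bundle $\bigotimes_j\OO_j(d_j)$ has $h^0-h^1=1+\sum_jd_j$ and
$$h^1=\sum_j\max(-d_j-1,0)+\#\{i<j\mid d_i<0,\ d_j<0,\ d_l=0\text{ for }i<l<j\}.$$
\end{lem}

\begin{proof}
The normalization of $\Gamma$ gives an exact sequence
$$0\to H^0\to\bigoplus_jH^0(\mathbb P^1,\OO(d_j))\xrightarrow{\ \phi\ }\F^n\to H^1\to\bigoplus_jH^1(\mathbb P^1,\OO(d_j))\to0,$$
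where $\F^n$ has one basis vector for each node. In the cokernel of $\phi$, a component of positive degree kills the nodes on it. A component of degree zero identifies its two nodes, or kills its node if it has only one. A component of negative degree imposes no relation. Both formulas follow.
\end{proof}

\begin{lem}\label{kempf}
Put $\xi=\bigoplus_{j=0}^n\OO_j(-1)^{\oplus m_j}$ and $\mathcal L_J=\bigotimes_{j\in J}\OO_j(m)$. Then
$$\Tor_a^{\overline S}(I_J,\F)\cong H^0(\Gamma,\Lambda^a\xi\otimes\mathcal L_J)\oplus H^1(\Gamma,\Lambda^{a+1}\xi\otimes\mathcal L_J).$$
If each $Z_{j,s}$ has degree one, the two summands have degrees $|J|+a$ and $|J|+a+1$.
\end{lem}

\begin{proof}
Adjoin two indeterminates $z_{0,1}$ and $z_{n,0}$ to $\overline S$, $A$ and $I_J$. This does not change Tor, and $z_{j,s}$ is now defined for all $0\leq s\leq m_j$. Let $z_{j,s}$ correspond to the section $X_j^{m_j-s}(X_j')^s$ of $\OO_j(m_j)$, and put $\mathcal E=\bigoplus_j\OO_j(m_j)$. By Lemma~\ref{restrict}, $A_i[z_{0,1},z_{n,0}]=H^0(\Gamma_i,\Sym\mathcal E)$. The conditions in Proposition~\ref{glue} say that these sections agree at the nodes. Therefore
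$$I_J[z_{0,1},z_{n,0}]=H^0(\Gamma,\Sym\mathcal E\otimes\mathcal L_J).$$

Let $\mathcal Z$ be the span of all the variables. On $\mathbb P^1$, the evaluation map of $\OO(d)$ has kernel $\OO(-1)^{\oplus d}$ for $d\geq1$. So $\mathcal Z\otimes\OO_\Gamma\to\mathcal E$ is surjective with kernel $\xi$. This surjection splits locally, so for each $l$ the Koszul complex gives an exact sequence
$$0\to\Lambda^l\xi\to\Lambda^l\mathcal Z\otimes\OO_\Gamma\to\Lambda^{l-1}\mathcal Z\otimes\mathcal E\to\dots\to\Sym^l\mathcal E\to0.$$
Tensor with $\mathcal L_J$. By Lemma~\ref{chain} we obtain a resolution of $\Lambda^l\xi\otimes\mathcal L_J$ by sheaves with no higher cohomology. Its complex of global sections is the part of degree $|J|+l$ of the Koszul complex computing $\Tor(I_J,\F)$. Hence $\Tor_{l-i}$ in this degree is $H^i(\Lambda^l\xi\otimes\mathcal L_J)$.
\end{proof}

\begin{prop}\label{count}
Put $\omega=1+\lambda$, $D=(n-1)(m+1)$, $N_0=\lambda$, and $N_i=(\omega^m-1)\omega^{(i-1)(m+1)+1}$ for $i>0$. Then
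\begin{equation}\label{betti}
\sum_k\dim\Tor_k^S(R,\F)\,\lambda^k=(1-\lambda)\omega^{D+1}+\frac\omega\lambda\,\Phi,
\end{equation}
where
$$\Phi=(n-1)(m\lambda\omega^{m-1}-\omega^m+1)\omega^{D+1-m}+\sum_{0\leq i<j\leq n}N_i(1+\lambda^{m+1})^{j-i-1}N_{n-j}.$$
\end{prop}

\begin{proof}
Decompose $\bigoplus_{J,a}\Lambda^a\xi\otimes\mathcal L_J$ into line bundles, and give each the weight $\lambda^{a+|J|}$. By Proposition~\ref{degenerate} and Lemma~\ref{kempf}, we need the weighted sum of
$$h^0+\lambda^{-1}h^1=(h^0-h^1)+(\omega/\lambda)h^1.$$
A summand is chosen independently at each index $j$. We take $l$ of the $m_j$ copies of $\OO_j(-1)$, and then $d_j=m-l$ if $j\in J$ and $d_j=-l$ otherwise. The contributions of one index are:
$$\begin{array}{l|c|c}
&j=0,n&0<j<n\\\hline
\text{total weight}&\omega&\omega^{m+1}\\
\text{weight of }d_j=0&1&1+\lambda^{m+1}\\
\text{weight of }d_j<0&\lambda&\omega^m-1\\
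\text{weighted sum of }d_j&-\lambda&0\\
\text{weighted sum of }\max(-d_j-1,0)&0&m\lambda\omega^{m-1}-\omega^m+1
\end{array}$$
By Lemma~\ref{chain}, the weighted sum of $h^0-h^1$ is $\omega^{D+2}-2\lambda\omega^{D+1}$, and that of $h^1$ is $\Phi$.
\end{proof}

\subsection{Proofs of Theorems \ref{mt} and \ref{sl}}

\begin{proof}[Proof of Theorem~\ref{sl}]
Generation is Proposition~\ref{glue}. The third assertion is Corollary~\ref{series} together with Proposition~\ref{count}.

Let $\overline K$ be the kernel of $\overline S\to A$. By Lemma~\ref{chain}, $H^0(\xi)=0$, and each of the $\binom{(n-1)m+2}2$ line bundle summands of $\Lambda^2\xi$ has $h^1=1$. By Lemma~\ref{kempf}, $\overline K$ is minimally generated by this number of quadrics. The quadrics \eqref{quadrics} vanish on every $L_i$ by Lemma~\ref{restrict}, so they minimally generate $\overline K$.

Applying $H_*(\UU;-)$ to $0\to K\to S\to R\to0$ gives the exact sequence
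$$0\to\HH_1\to K/(\UU)K\to\overline K\to0,$$
in which $[r]$ maps to $r$. By Proposition~\ref{koszul}, $\HH_1$ is minimally generated by the $(n-1)(m+1)$ classes $z_{j,s}\eta_j$. Choose bihomogeneous relations in $K\cap(\UU)$ with these classes, and choose any bihomogeneous lifts to $K$ of the quadrics \eqref{quadrics}. By Nakayama's lemma they generate $K$. By Proposition~\ref{degenerate} their number is $\dim\Tor_1^S(R,\F)$, so they generate it minimally.

Modulo $(\UU)$ each of these relations is zero or a quadric, so it has no linear term in a variable $Z_{j,s}$. Both entries of its bidegree exceed $1$, so it has no linear term in a variable $U_k$. Thus $K\subseteq S_+^2$, and the generating set of $R$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
Take $m=1$. The classes $z_{j,0}\eta_j$ and $z_{j,1}\eta_j$ are $\pm[T_{n-j}]$ and $\pm[T_j^*]$. The quadrics \eqref{quadrics} are the $C_iC_{n-j}^*$ with $i<j$, that is, the $C_iC_j^*$ with $i+j\leq n-1$. So the preceding proof gives the stated minimal generators of $K$.

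Suppose that $q\geq3$. Both entries of the bidegree of $T_{i,j}$ are at least $2q^{n-1}$. Each of $U_k$, $U_kC_l$ and $U_kC_l^*$ has an entry at most $q^{n-1}$, and $U_kU_l$ has total degree at most $2q^{n-1}+2<4q^{n-1}$. So none of these monomials occurs in $T_{i,j}-C_iC_j^*\in(\UU)$, and this difference lies in $S_+^3$.

For $m=1$ the first term of $\Phi$ vanishes, and $\sum_iN_iw^i=\lambda(1-\lambda\omega w)/(1-\omega^2w)$. Hence $\Phi$ is the coefficient of $w^{n-1}$ in
$$\frac{\lambda^2(1-\lambda\omega w)^2}{(1-\omega^2w)^2(1-(1+\lambda^2)w)}=\frac{(1-\lambda)^2/4}{1-(1+\lambda^2)w}+\frac{\lambda/2}{(1-\omega^2w)^2}+\frac{(3\lambda^2-1)/4}{1-\omega^2w}.$$
Thus $4\Phi=(1-\lambda)^2(1+\lambda^2)^{n-1}+\omega^{2n-2}(3\lambda^2+2n\lambda-1)$, and \eqref{betti} becomes $\mathcal B_n(\lambda)$.
\end{proof}

\begin{rem}
For $\SL_2(\F_3)$ there are eight generators, and the Betti numbers are $1,9,16,9,1$. With $v=w=t$, formula \eqref{hilb} gives
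$$\frac{1+t^2+3t^4+4t^6+6t^8+4t^{10}+3t^{12}+t^{14}+t^{16}}{(1-t^4)^2(1-t^6)^2},$$
in agreement with \cite{Ch1}.
\end{rem}

\subsection{Parabolic subgroups}\label{parabolic}

Fix $0=k_0<k_1<\dots<k_r=n$ and put $n_b=k_b-k_{b-1}$. Let $\Pi$ be the stabilizer in $\GL(V)$ of the subspaces $W_{k_b}$, and let $N$ be its unipotent radical. For $k$ in the $b$th block, that is, for $k_{b-1}<k\leq k_b$, put
$$x_k':=P_{k_{b-1}}(x_k),\qquad y_k':=Q_{n-k_b}(y_k).$$
These $2n$ elements form a homogeneous system of parameters of $\PP$, and the product of their degrees is $|N|^2$. Let $\QQ$ be the polynomial ring they generate. The group $\Pi$ acts on $\QQ$ through $\Pi/N=\prod_b\GL_{n_b}(\F)$, and the $b$th factor acts on the variables of the $b$th block as on a vector and a covector. Write $u_j^{(b)}$ for the analogue of $u_j$ in these variables.

For $k$ in the $b$th block, $P_k$ is obtained by substituting $P_{k_{b-1}}$ into the analogous polynomial for $\langle x'_{k_{b-1}+1},\dots,x_k'\rangle$. The dual statement holds for the $Q_k$. So $\F[f,g]\subseteq\QQ$, and the coefficients of $P_{k_b}$ and $Q_{n-k_b}$ are polynomials in the Dickson invariants of the blocks. The following $2n-1$ elements of $\QQ^\Pi[\UU]$ vanish when $\uu$ is substituted for $\UU$:
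\begin{equation}\label{relative}
\begin{aligned}
&\langle P_{k_{b-1}}^{q^j},Q_{n-k_b}\rangle-u_j^{(b)}&&(1\leq b\leq r,\ \ 0\leq j<n_b),\\
&\langle P_{k_{b-1}},Q_{n-k_b}^{q^j}\rangle-u_{-j}^{(b)}&&(1\leq b\leq r,\ \ 0<j<n_b),\\
&\langle P_{k_b},Q_{n-k_b}\rangle&&(0<b<r).
\end{aligned}
\end{equation}

\begin{thm}\label{reduction}
Let $N\leq H\leq\Pi$. Then $\PP^H$ is the quotient of $\QQ^H[\UU]$ by the elements \eqref{relative}. It is a free $\QQ^H$-module of rank $|N|$, with a basis of monomials in $\uu$ that does not depend on $H$.
\end{thm}

\begin{proof}
Modulo the elements of positive degree in $\QQ^\Pi$, the elements \eqref{relative} become the powers $U_{k-l}^{q^{\min(k,l)}}$. Here $(k,l)$ runs over the lattice points, other than the two ends, of the path
$$(0,n)\to(0,n-k_1)\to(k_1,n-k_1)\to(k_1,n-k_2)\to\dots\to(k_{r-1},0)\to(n,0).$$
Each variable in $\UU$ occurs exactly once. Counting along diagonals, the sum of the numbers $\min(k,l)$ is the number of points of $\N^2$ strictly under the path. This number is $\sum_bn_b(n-k_b)=\log_q|N|$. So the quotient in the statement is spanned over $\QQ^H$ by a set $\Omega$ of $|N|$ monomials, independent of $H$. It remains to show that $\Omega$ gives a basis of $\PP^H$.

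For $H=U$, the set $\Omega$ spans by \eqref{BKt}. It is a basis because $\PP^U$ has rank $|N|^2\,|U/N|/|U|=|N|$ over $\QQ^U$.

Next take $H=N$. The group $U/N$ acts faithfully on $\QQ$. It contains no pseudo-reflection, since a nontrivial element moves both some $x_k'$ and some $y_l'$. So for each height one prime $\pp$ of $\QQ^U$, the ring $\QQ_\pp$ is an unramified Galois extension of $(\QQ^U)_\pp$ with group $U/N$. Galois descent gives $(\PP^N)_\pp=\QQ_\pp\otimes_{\QQ^U}\PP^U$, which is free on $\Omega$. The coefficients of an element of $\PP^N$ therefore lie in $\bigcap_\pp\QQ_\pp=\QQ$. Thus $\Omega$ is a basis of $\PP^N$ over $\QQ$.

The general case follows by taking $H$-invariants, since $H$ fixes every element of $\Omega$.
\end{proof}

By the \emph{block generators} we mean the invariants $z_{j,s}$ of the groups $\SL_{n_b}(\F)$, formed in the variables of the $b$th block. For a block $\{k\}$ of size one we take $x_k'$ and $y_k'$. Every subgroup of $\GL(V)$ of index prime to $p$ is conjugate to one containing $U$, so the next result covers all of them.

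\begin{coro}
\textup{(a)} Let $U\leq H\leq\GL(V)$. Then $N\rtimes\prod_b\SL_{n_b}(\F)\leq H\leq\Pi$ for a suitable choice of blocks, and $\PP^H$ is generated by $\uu$ and the $H$-invariant monomials in the block generators.

\textup{(b)} The ring $\PP^\Pi$ is generated by $\uu$ and the $2n$ Dickson invariants of the blocks. Its Betti numbers over the polynomial ring on these $4n-1$ generators are the coefficients of $(1+\lambda)^{r-1}\prod_b\mathcal B_{n_b}(\lambda)$, where $\mathcal B_1=1+\lambda$.
\end{coro}

\begin{proof}
(a) The statement about $H$ is standard; we recall the argument. Write $i\preceq j$ if $i=j$ or if $H$ contains all the transvections $x_j\mapsto x_j+ax_i$. By the commutator formula this relation is transitive. It extends $\leq$, so its equivalence classes are intervals, which we take as the blocks. The transvections just mentioned generate $N\rtimes\prod_b\SL_{n_b}(\F)$. A monomial matrix in $H$ preserves $\preceq$, hence each block. By the Bruhat decomposition, $H$ is generated by $U$ and such matrices, so $H\leq\Pi$.

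By Theorem~\ref{sl}, the invariants of $\prod_b\SL_{n_b}(\F)$ in $\QQ$ are generated by the block generators and the $u_j^{(b)}$ with $|j|<n_b$. By their definition, the block generators are eigenvectors for the diagonal matrices, hence for $\Pi$. So $\QQ^H$ is generated by the $u_j^{(b)}$ and the invariant monomials, among which are the Dickson invariants of the blocks. Now apply Theorem~\ref{reduction} and use \eqref{relative} to eliminate the $u_j^{(b)}$.

(b) The ring $\QQ^\Pi$ is the tensor product of the rings of Theorem~\ref{mt} for the blocks. A block $\{k\}$ of size one contributes the hypersurface $\F[(x_k')^{q-1},(y_k')^{q-1},x_k'y_k']$. Generation follows as in (a).

This tensor product is Cohen-Macaulay, so \eqref{relative} is a regular sequence in $\QQ^\Pi[\UU]$ by a dimension count. Tensoring the minimal resolutions of the blocks with its Koszul complex gives a minimal resolution of $\PP^\Pi$, with Betti polynomial $(1+\lambda)^{2n-1}\prod_b\mathcal B_{n_b}(\lambda)$. Removing each of the $2n-r$ redundant generators $u_j^{(b)}$ divides this polynomial by $1+\lambda$.
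\end{proof}

\end{document}
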